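\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short construction of fractional self-shrinkers]{A short construction of symmetric self-shrinkers for the fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cesaroni and Novaga that the fractional mean curvature flow has self-shrinkers bounded by any given number of concentric spheres, and that they are unstable when there is more than one sphere. The proof needs no estimate on colliding spheres. As a complement, we show that these shrinkers are unique up to dilation and we compute their radial Morse index.
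\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and $s\in(0,1)$, and write $K(z):=|z|^{-n-s}$. A family of sets $E_t\subset\R^n$ with outer normal $\nu$ moves by fractional mean curvature if, at every $x\in\partial E_t$,
\begin{equation}\label{flow}
\partial_t x\cdot\nu=-H_s(x,E_t),\qquad
H_s(x,E):=\lim_{\eps\to0}\int_{|x-y|>\eps}\big(1-2\chi_E(y)\big)K(x-y)\,dy.
\end{equation}
This is the gradient flow of the fractional perimeter of \cite{CRS},
\[
P_s(E):=\int_E\int_{\R^n\setminus E}K(x-y)\,dy\,dx
=\frac12\iint_{\R^n\times\R^n}\big(\chi_E(x)-\chi_E(y)\big)^2K(x-y)\,dy\,dx.
\]
Weak solutions are constructed in \cite{I,CMP}, and smooth ones are studied in \cite{SV,JL}.

A smooth set $E$ is a \emph{self-shrinker} if
\begin{equation}\label{shr}
x\cdot\nu=c\,H_s(x,E)\qquad\text{on $\partial E$, for some constant $c>0$.}
\end{equation}
Since $H_s(\lambda x,\lambda E)=\lambda^{-s}H_s(x,E)$, the sets $E_t=\big(1-(1+s)t/c\big)^{1/(1+s)}E$ then form a homothetically shrinking solution of \eqref{flow}. A dilation of $E$ only changes the value of $c$.

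For the classical flow, self-shrinkers model the singularities \cite{H}, and the round sphere is the only radial one. Cesaroni and Novaga \cite{CN} discovered that the fractional flow has self-shrinkers bounded by any number of concentric spheres. They find the radii one at a time, by nested applications of the intermediate value theorem. This requires a continuous choice of zeros at each stage, and asymptotic expansions of the curvature as spheres collide.

The work closest to ours in method is that of Gambicchia, Novaga and Talluri \cite[Section~3]{GNT}. They solve a different equation, namely $H_s=0$ on all spheres except a fixed outer one, by maximizing $P_s$ over the radii; a maximization over concentric spheres also appears in \cite{JP}. In \cite{GNT} a vanishing radius is excluded by inserting a small ball at the origin. Collisions are excluded by estimating the perimeter of thin shells, with cases according to the position and the multiplicity of the collision.

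In Section~\ref{sec:ex} we prove the existence theorem of \cite{CN} (see Theorem~\ref{thm:ex}). Like \cite{GNT}, we maximize over the radii and insert a small ball. The new point is that collisions need no analysis once $P_s$ is penalized by a multiple of $\sum_i r_i^{n+1}$, which is the term that produces \eqref{shr}. Indeed, two coinciding spheres cancel, so they can both be moved to the origin without changing the set, and this does not increase the penalty.

\smallskip
It is also proved in \cite{CN} that these shrinkers, apart from the ball, are unstable. (The stability of the ball under nonradial perturbations depends on $s$, see \cite{CN2}.) In Section~\ref{sec:stab} we obtain this result from a single test vector (see Theorem~\ref{thm:stab}).

Section~\ref{sec:uni} is a complement, and nothing before it depends on it. There we determine the number of radial shrinkers and their exact Morse index (see Theorem~\ref{thm:uni}). Both questions were raised in \cite{CN} and answered there for a single annulus. No result of the papers cited above is used in the proofs.

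\section{Existence of symmetric self-shrinkers}\label{sec:ex}

Let $B_a$ be the open ball of radius $a$ centered at the origin, with $B_0=\emptyset$, and let $|\partial B_a|=n\omega_na^{n-1}$. When $n=1$, integrals over spheres are sums over two points. Given $m\ge1$, we set
\[
\Omega:=\{r\in\R^m:\ 0<r_1<\dots<r_m\},\qquad \sigma_i:=(-1)^{m-i}.
\]
For $r\in\overline\Omega$, let $E(r)$ be the set of points that lie in an odd number of the balls $B_{r_1},\dots,B_{r_m}$. Thus
\[
\chi_{E(r)}=\sum_{i=1}^m\sigma_i\chi_{B_{r_i}}.
\]
If $r\in\Omega$, the boundary of $E(r)$ consists of the spheres $\partial B_{r_i}$. On the $i$-th sphere $x\cdot\nu=\sigma_ir_i$, and $H_s(\cdot,E(r))$ has a constant value $H_i(r)$. We write
\[
P(r):=P_s(E(r)),\qquad L(a,b):=\int_{B_a}\int_{\R^n\setminus B_b}K(x-y)\,dy\,dx\quad(0\le a\le b).
\]

The following lemma collects standard facts. Formula \eqref{var} is a special case of the first variation formula \cite[Theorem~6.1]{FFMMM}, and we prove it to keep the paper self-contained.

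\begin{lemma}\label{lem:P}
The function $P$ is continuous on $\overline\Omega$ and smooth in $\Omega$, and
\begin{align}
P(r)&=P_s(B_1)\sum_i r_i^{n-s}+2\sum_{i<j}\sigma_i\sigma_jL(r_i,r_j)&&\text{on }\overline\Omega,\label{P}\\
\partial_iP(r)&=\sigma_i\,|\partial B_{r_i}|\,H_i(r)&&\text{in }\Omega.\label{var}
\end{align}
Moreover $P(r)\le Cr_m^{n-s}$, and $L(a,b)=O(a^n)$ as $a\to0$ with $b>0$ fixed.
\end{lemma}

\begin{proof}
The function $V(x):=\int_{\R^n\setminus B_1}K(x-y)\,dy$ is smooth in $B_1$, and it is integrable there because $V(x)\le C(1-|x|)^{-s}$. By scaling,
\[
L(a,b)=b^{n-s}\int_{B_{a/b}}V\,dx\le P_s(B_1)\,b^{n-s}\qquad(b>0).
\]
So $L$ is continuous for $0\le a\le b$, smooth for $0<a<b$, and $O(a^n)$ for fixed $b$. For $a\le b$, the product $(\chi_{B_a}(x)-\chi_{B_a}(y))(\chi_{B_b}(x)-\chi_{B_b}(y))$ is $1$ if one of the two points is in $B_a$ and the other is outside $B_b$, and it is $0$ otherwise. Expanding the square in the definition of $P_s$ therefore gives \eqref{P}, and with it every assertion except \eqref{var}.

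Define $P^\eps$ and $H_i^\eps$ as $P$ and $H_i$, but with the bounded integrable kernel $K_\eps:=K\chi_{\{|z|>\eps\}}$. Replacing $r_i$ by $r_i+h$ adds $\phi:=\sigma_i(\chi_{B_{r_i+h}}-\chi_{B_{r_i}})$ to $\chi_{E(r)}$, so it changes $P^\eps$ by
\[
\int\phi\;K_\eps*(1-2\chi_{E(r)})\,dx-\int\phi\;K_\eps*\phi\,dx
=h\,\sigma_i|\partial B_{r_i}|H^\eps_i(r)+o(h).
\]
This is \eqref{var} for $K_\eps$. As $\eps\to0$ we have $P^\eps\to P$ by monotone convergence. Also $H_i^\eps\to H_i$ locally uniformly in $\Omega$, because near $\partial B_{r_i}$ the set $E(r)$ coincides with $B_{r_i}$ or with its complement. Hence \eqref{var} passes to the limit.
\end{proof}

We can now prove the main result, which is \cite[Theorem~2.3]{CN}.

\begin{theorem}\label{thm:ex}
For every $m\ge1$ and $R>0$ there are radii $0<r_1<\dots<r_m=R$, with ratios $r_i/R$ depending only on $n$, $s$ and $m$, such that $E(r)$ is a self-shrinker. In particular, taking $m=2N$ and $m=2N+1$, for every $N\ge1$ the flow \eqref{flow} has homothetically shrinking solutions starting from sets of the form
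\[
\bigcup_{k=1}^N\big(B_{r_{2k}}\setminus B_{r_{2k-1}}\big)
\qquad\text{and}\qquad
B_{r_1}\cup\bigcup_{k=1}^N\big(B_{r_{2k+1}}\setminus B_{r_{2k}}\big),
\]
with outer radius $R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:P}, the function
\[
F(r):=P(r)-\frac{n\omega_n}{n+1}\sum_{i=1}^m r_i^{n+1}
\]
is continuous on $\overline\Omega$ and tends to $-\infty$ as $|r|\to\infty$. So it attains its maximum on $\overline\Omega$.

\smallskip
\noindent\emph{Step 1. No maximizer has $r_1=0$.}
Otherwise, let $k$ be the last index with $r_k=0$, and replace $r_k$ by a small $\eps>0$. The new point lies in $\overline\Omega$, and by \eqref{P} the value of $F$ changes by
\[
P_s(B_1)\,\eps^{n-s}+O(\eps^n)>0,
\]
a contradiction.

\smallskip
\noindent\emph{Step 2. No maximizer has $r_i=r_{i+1}$.}
Otherwise, delete these two entries and put two zeros in front:
\[
r':=(0,0,r_1,\dots,r_{i-1},r_{i+2},\dots,r_m)\in\overline\Omega.
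\]
Then $E(r')=E(r)$, so $F(r')\ge F(r)$. Hence $r'$ is a maximizer, which contradicts Step~1.

\smallskip
Thus a maximizer $r$ lies in $\Omega$, and by \eqref{var}
\begin{equation}\label{gradF}
\partial_iF(r)=|\partial B_{r_i}|\big(\sigma_iH_i(r)-r_i\big)
\end{equation}
vanishes for every $i$. This says that $H_s=x\cdot\nu$ on $\partial E(r)$. A dilation makes the outer radius equal to $R$.
\end{proof}

The cylindrical shrinkers of \cite{CN} follow.

\begin{corollary}
Let $1\le k<n$, and let $E\subset\R^k$ be given by Theorem~\ref{thm:ex} in dimension $k$. Then $\R^{n-k}\times E$ is a self-shrinker in $\R^n$.
\end{corollary}

\begin{proof}
The tangent half-space has zero curvature, and subtracting its integrand makes the integral in \eqref{flow} absolutely convergent. Fubini's theorem then gives
\[
H_s\big((z,x),\R^{n-k}\times E\big)=H_s(x,E)\int_{\R^{n-k}}(1+|w|^2)^{-\frac{n+s}2}\,dw,
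\]
while $(z,x)\cdot\nu=x\cdot\nu$.
\end{proof}

\section{Stability}\label{sec:stab}

Self-shrinkers normalized by $c=1$ are the equilibria of the rescaled flow $\partial_tx\cdot\nu=-H_s+x\cdot\nu$. For the sets $E(r)$, by \eqref{gradF}, this flow is the system
\begin{equation}\label{ode}
\dot r_i=g_i(r):=r_i-\sigma_iH_i(r)=-\frac{\partial_iF(r)}{|\partial B_{r_i}|},\qquad i=1,\dots,m.
\end{equation}
The \emph{Morse index} of an equilibrium $r\in\Omega$ is the number of positive eigenvalues of $Dg(r)$, counted with multiplicity. As observed in \cite{CN}, dilations always contribute one such eigenvalue, and the shrinker is called \emph{dynamically unstable} if there is another. From \eqref{P} we read off
\begin{equation}\label{mixed}
\partial_i\partial_jF=\partial_i\partial_jP=-2\sigma_i\sigma_jI(r_i,r_j)\quad(i\ne j),\qquad
I(a,b):=\int_{\partial B_a}\int_{\partial B_b}K(x-y)>0.
\end{equation}

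The next result is \cite[Theorem~3.1]{CN}. Its proof uses the change of signs familiar from the Perron--Frobenius theorem.

\begin{theorem}\label{thm:stab}
Let $m\ge2$, and let $r\in\Omega$ be any equilibrium of \eqref{ode}. Then $Dg(r)$ has the eigenvalue $1+s$, with eigenvector $r$, and an eigenvalue larger than $1+s$. In particular the Morse index is at least $2$, and $E(r)$ is dynamically unstable.
\end{theorem}

\begin{proof}
Let $A:=Dg(r)$ and $\langle v,w\rangle:=\sum_i|\partial B_{r_i}|v_iw_i$. Since $\nabla F(r)=0$, we have
\begin{equation}\label{A}
\langle Av,w\rangle=-D^2F(r)[v,w],
\end{equation}
so $A$ is self-adjoint for this scalar product. By scaling $g(\lambda r)=(\lambda-\lambda^{-s})r$, hence $Ar=(1+s)r$. Now take $v_i:=\sigma_ir_i$. Then $\langle v,v\rangle=\langle r,r\rangle$, and by \eqref{mixed}
\[
\langle Av,v\rangle-(1+s)\langle v,v\rangle=\langle Av,v\rangle-\langle Ar,r\rangle
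=2\sum_{i\ne j}(1-\sigma_i\sigma_j)\,r_ir_jI(r_i,r_j)>0.
\]
So the largest eigenvalue of $A$ exceeds $1+s$.
\end{proof}

\section{Uniqueness}\label{sec:uni}

We finally show that $F$ is strictly concave in suitable variables. This rests on an elementary inequality, whose first step is a variant of the hypermetric inequalities for cuts \cite{DL}.

\begin{lemma}\label{lem:alt}
Let $t_1<\dots<t_m$, $0\le\alpha_1\le\dots\le\alpha_m$ and $\beta_1\ge\dots\ge\beta_m\ge0$. Then for every $u\in\R^m$
\[
\sum_{i<j}(-1)^{j-i+1}\alpha_i\beta_j\,\frac{(u_j-u_i)^2}{t_j-t_i}\ge0.
\]
\end{lemma}

\begin{proof}
We first claim that
\[
S(v):=\sum_{i<j}(-1)^{j-i+1}(v_j-v_i)_+\ge0\qquad\text{for all }v\in\R^m.
\]
By integrating over level sets, we may assume that $v\in\{0,1\}^m$. Deleting two equal consecutive entries does not change $S$: their contributions cancel, and the other differences $j-i$ keep their parity. So we may assume that the entries alternate. Then every nonzero term has $j-i$ odd, and the claim follows.

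Since $\int_0^\infty(d-\lambda\tau)_+\,d\lambda=d_+^2/(2\tau)$ for $d\in\R$ and $\tau>0$, we get
\begin{equation}\label{flat}
\sum_{i<j}(-1)^{j-i+1}\frac{(u_j-u_i)^2}{t_j-t_i}
=2\int_0^\infty\big(S(u-\lambda t)+S(-u-\lambda t)\big)\,d\lambda\ge0.
\end{equation}
For $\lambda,\mu>0$, the set $J:=\{k:\alpha_k>\lambda,\ \beta_k>\mu\}$ consists of consecutive indices. Two indices $i<j$ both lie in $J$ exactly when $\alpha_i>\lambda$ and $\beta_j>\mu$. To conclude, apply \eqref{flat} to the indices in $J$ and integrate in $\lambda$ and $\mu$.
\end{proof}

\begin{theorem}\label{thm:uni}
For every $m\ge1$, the system \eqref{ode} has exactly one equilibrium in $\Omega$, and its Morse index is $m$. In particular, the radii in Theorem~\ref{thm:ex} are uniquely determined by $n$, $s$, $m$ and $R$.
\end{theorem}

\begin{proof}
Let $q:=n-s$ if $n\ge2$, and $q:=1$ if $n=1$. The variables $\xi_i:=r_i^q$ again range over the convex set $\Omega$. It suffices to show that $G(\xi):=P(r)$ is concave. Indeed, since $(n+1)/q>1$, the function $F$ then has negative definite Hessian in these variables. Its critical point is therefore unique and is a nondegenerate maximum, so all eigenvalues of $A$ are positive by \eqref{A}.

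\smallskip
\noindent\emph{Case $n\ge2$.}
The function $G$ is homogeneous of degree one, so $D^2G(\xi)\xi=0$. Hence, for $u\in\R^m$, by \eqref{mixed},
\begin{equation}\label{hess}
\begin{split}
\sum_{i,j}\partial_i\partial_jG\,\xi_i\xi_ju_iu_j
&=-\sum_{i<j}\partial_i\partial_jG\,\xi_i\xi_j(u_j-u_i)^2\\
&=-\frac2{q^2}\sum_{i<j}(-1)^{j-i+1}r_ir_jI(r_i,r_j)(u_j-u_i)^2.
\end{split}
\end{equation}
Let $M(a,b)$ be the mean of $K(x-y)$ over $\partial B_a\times\partial B_b$. We use its classical power series, which also appears in \cite[Section~4]{GNT}:
\[
M(a,b)=\sum_{l\ge0}c_l\,a^{2l}b^{-n-s-2l}\quad(a<b),\qquad
c_0=1,\quad\frac{c_{l+1}}{c_l}=\frac{(2l+n+s)(2l+2+s)}{(2l+n)(2l+2)}>1.
\]
To check it, note that $|\rho\theta-\theta'|^2=(1-\rho e^{\mathrm i\varphi})(1-\rho e^{-\mathrm i\varphi})$ for unit vectors $\theta,\theta'$ at angle $\varphi$. So $M(\rho,1)$ extends to an even holomorphic function in $|\rho|<1$, and homogeneity gives the form of the series. The recursion comes from $\Delta_xK(x-y)=\Delta_yK(x-y)$, that is, $(\partial_a^2+\frac{n-1}a\partial_a)M=(\partial_b^2+\frac{n-1}b\partial_b)M$.

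Setting $t_i:=-r_i^{-2}$ and $c_{-1}:=0$, we obtain for $i<j$
\[
r_ir_jI(r_i,r_j)=(n\omega_n)^2(r_ir_j)^nM(r_i,r_j)
=(n\omega_n)^2\sum_{l\ge0}(c_l-c_{l-1})\,\frac{r_i^{\,n-2+2l}\,r_j^{-s-2l}}{t_j-t_i}.
\]
The coefficients $c_l-c_{l-1}$ are positive, and $n-2+2l\ge0$. So Lemma~\ref{lem:alt} applies to each term and shows that \eqref{hess} is nonpositive.

\smallskip
\noindent\emph{Case $n=1$.}
Now $E(r)$ is, up to finitely many points, a union of intervals with endpoints $(t_1,\dots,t_{2m})=(-r_m,\dots,-r_1,r_1,\dots,r_m)$. Direct integration gives
\[
P(r)=\frac2{s(1-s)}\sum_{i<j}(-1)^{j-i+1}(t_j-t_i)^{1-s}.
\]
As a function of $t$, the right-hand side has second derivative in a direction $u\in\R^{2m}$ equal to
\[
-2\sum_{i<j}(-1)^{j-i+1}\frac{(u_j-u_i)^2}{(t_j-t_i)^{1+s}}.
\]
This is nonpositive by Lemma~\ref{lem:alt}, because $\Gamma(s)(t_j-t_i)^{-s}=\int_0^\infty e^{\lambda t_i}e^{-\lambda t_j}\lambda^{s-1}\,d\lambda$. Since $t$ is linear in $r$, the function $P$ is concave.
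\end{proof}

\begin{thebibliography}{99}

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{CN} A. Cesaroni and M. Novaga, \emph{Symmetric self-shrinkers for the fractional mean curvature flow}, J. Geom. Anal. \textbf{30} (2020), 3698--3715. Theorem numbers refer to arXiv:1812.01847.

\bibitem{CN2} A. Cesaroni and M. Novaga, \emph{Stability and bifurcation of shrinking spheres for the fractional mean curvature flow}, arXiv:2611.30246 (2026).

\bibitem{CMP} A. Chambolle, M. Morini and M. Ponsiglione, \emph{Nonlocal curvature flows}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 1263--1329.

\bibitem{DL} M. Deza and M. Laurent, \emph{Geometry of Cuts and Metrics}, Springer, Berlin, 1997.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. \textbf{336} (2015), 441--507.

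\bibitem{GNT} C. Gambicchia, M. Novaga and M. Talluri, \emph{Rotationally symmetric fractional minimal surfaces}, arXiv:2611.32252 (2026).

\bibitem{H} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{I} C. Imbert, \emph{Level set approach for fractional mean curvature flows}, Interfaces Free Bound. \textbf{11} (2009), 153--176.

\bibitem{JL} V. Julin and D. A. La Manna, \emph{Short time existence of the classical solution to the fractional mean curvature flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), 983--1016.

\bibitem{JP} V. Julin and G. Palatucci, \emph{A counterexample to the fractional Michael--Simon inequality}, arXiv:2610.27973 (2026).

\bibitem{SV} M. S\'aez and E. Valdinoci, \emph{On the evolution by fractional mean curvature}, Comm. Anal. Geom. \textbf{27} (2019), 211--249.

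\end{thebibliography}

\end{document}
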